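\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Statement}{Statement}
\newtheorem{Proposition}[Statement]{Proposition}
\newtheorem{Theorem}[Statement]{Theorem}
\newtheorem{Conjecture}[Statement]{Conjecture}
\newtheorem{Question}[Statement]{Question}
\newtheorem{Claim}[Statement]{Claim}
\newtheorem{Lemma}[Statement]{Lemma}

\newcommand{\wheel}[1]{%
\begin{tikzpicture}[scale=.85]
\coordinate (v0) at (0,0);
\coordinate (v1) at (-1,1);
\coordinate (v2) at (1,1);
\coordinate (v3) at (1,-1);
\coordinate (v4) at (-1,-1);
\draw[gray!60] (v1)--(v2)--(v3)--(v4)--cycle;
\draw[gray!60] (v1)--(v3);
\draw[gray!60] (v2)--(v4);
\foreach \a/\b in {#1} {\draw[line width=1.8pt] (v\a)--(v\b);}
\foreach \a in {0,...,4}
  {\node[circle,draw,fill=white,inner sep=1pt] at (v\a) {\scriptsize \a};}
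\end{tikzpicture}}

\title{Kahn's basis conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1991, Kahn conjectured that from every $n\times n$ array of bases of an $n$-dimensional vector space, one can pick one vector in each cell so that every row and every column forms a basis. This would generalize both Rota's basis conjecture and the Dinitz conjecture, which was proved by Galvin.

We first disprove Kahn's conjecture for every $n\geq 4$ and over every field. The counterexample consists of spanning trees of a wheel and uses only four different trees. We also show that the conjecture fails in transversal matroids, and that it fails over the reals even if any $n/4$ of the $n^3$ given vectors are linearly independent.

We then turn to the problem of deciding whether a given array admits a choice as desired, and prove that it is NP-complete for graphic matroids.
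\end{abstract}

\section{Introduction}

The subject of this article is the choice of representatives from a square array of bases of a matroid. Terminology that is not explained in this introduction is collected in Section \ref{prelim}.

Two well-known problems ask for such representatives. The first one is Rota's basis conjecture \cite{hr}. It states that the elements of any $n$ bases of a matroid of rank $n$ can be arranged in a square so that the $i$-th row consists of the $i$-th basis and every column is a basis. It is known for strongly base orderable matroids by a theorem of Wild \cite{wild} and for paving matroids by a theorem of Geelen and Humphries \cite{gh}. By work of Huang and Rota \cite{hr}, Drisko \cite{drisko} and Glynn \cite{glynn}, it holds for vector spaces of characteristic zero whose dimension differs from an odd prime by one. Asymptotic versions were obtained by Pokrovskiy \cite{pok} and by Montgomery and Sauermann \cite{ms}, and K\"uhn \cite{kuhn} recently settled the case of random spanning trees. The general conjecture is open.

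The second problem is due to Dinitz. Here every cell of an $n\times n$ array holds a list of $n$ symbols, and one symbol has to be chosen from each list without repetition in any row or column. Galvin \cite{galvin} proved that this is always possible.

In 1991, Kahn proposed a common generalization, see \cite{hr,bkps,bkps2}. Let $(B_{ij})$ be an $n\times n$ array of bases of a matroid of rank $n$. A {\it Latin selection} from this array is a matrix $(x_{ij})$ with $x_{ij}\in B_{ij}$ for all $i,j$ such that in every row and in every column, the $n$ entries are distinct and form a basis.

\begin{Conjecture}[Kahn]\label{kahn}
Every $n\times n$ array of bases of a matroid of rank $n$ has a Latin selection.
\end{Conjecture}

Kahn's original formulation concerns vector spaces, and the version for matroids can be found in \cite{bkps2}. Rota's conjecture is the case in which $B_{ij}$ depends only on $i$, and Galvin's theorem is the case of uniform matroids. The strongest published result on Conjecture \ref{kahn} that we know of is due to Buci\'c, Kwan, Pokrovskiy and Sudakov \cite{bkps,bkps2}. They showed that representatives can be chosen in $(1/2-o(1))n$ of the rows so that these rows are bases and the partial columns are independent.

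Our main result is that the conjecture is false.

\begin{Theorem}\label{main}
For every $n\geq 4$, there is an $n\times n$ array of spanning trees of the wheel with $n$ spokes that has no Latin selection.
\end{Theorem}

Graphic matroids are representable over every field. Hence Kahn's conjecture fails in every vector space of finite dimension at least 4. The array for $n=4$ is shown in Figure \ref{fig}. Replacing each edge $0k$ by the unit vector $e_k$ and each other edge $k\ell$ by $e_k-e_\ell$ turns it into an array of bases of a 4-dimensional space.

\begin{figure}[h]
\centering
\begin{tabular}{cccc}
\wheel{0/2,0/4,2/3,4/1} & \wheel{0/2,0/4,1/2,3/4} &
\wheel{0/1,0/3,2/3,4/1} & \wheel{0/1,0/3,1/2,3/4}\\
$B_{11}$ & $B_{1j}$ & $B_{i1}$ & $B_{ij}$
\end{tabular}
\caption{A $4\times 4$ array of spanning trees without a Latin selection. The indices $i$ and $j$ range over $\{2,3,4\}$.}\label{fig}
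\end{figure}

Our starting point is the method by which H\"orsch, Kaiser and Kriesell \cite{hkk} proved that factorizing a graph into $k$ rainbow spanning trees is NP-hard. Their gadget, which appears in \cite{chow} and is credited there to McDiarmid, is a $K_4$ in which three edges have multiplicity $k-1$ and the other three have multiplicity 1. As there is no slack, the positions of the single edges are passed on by counting, and the triangles of $K_4$ then restrict these positions. Copies of the gadget are glued at one vertex to build hard instances.

In Kahn's problem, most of the $n^3$ given elements remain unused, so no multiplicities are prescribed. The new step is to force them. We split every basis into a part governed by its row and a part governed by its column, in such a way that the resulting rank bounds add up to exactly $n^2$. In Figure \ref{fig}, for instance, a Latin selection would have to use each edge of $B_{22}$ three times and each other edge once. Counting as in \cite{hkk}, once for the spokes and once for the rim, then excludes all four choices for the corner.

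Some further constructions are close to ours. Chow \cite{chow} discusses odd wheels as obstructions to a strengthening of Rota's conjecture on three bases, and Harvey, Kir\'aly and Lau \cite{hkl} disproved that strengthening. Garami \cite{garami} used three copies of $K_4$ to show that the list chromatic number of two matroids can exceed their chromatic number. Finally, the idea of spoiling an edge coloring of a regular graph by a twist at a single edge occurs in the work of Bernshteyn and Kostochka \cite{bk} on DP-coloring. In that setting the constraints at different vertices may be chosen independently, whereas here they must all come from one matroid.

One might hope to rescue Conjecture \ref{kahn} by restricting the matroid. Strongly base orderable matroids are a natural candidate in view of Wild's theorem, and they include all transversal matroids \cite[Section 42.6c]{schrijver}. The same array rules this out.

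\begin{Theorem}\label{transversal}
For every $n\geq 4$, Conjecture \ref{kahn} fails for a transversal matroid of rank $n$.
\end{Theorem}

Nor does the failure depend on repeated elements or on short circuits.

\begin{Theorem}\label{girth}
Let $m\geq 2$ and $n=4m$. There is a set of $n^3$ vectors in $\mathbb{R}^n$, any $m$ of which are linearly independent, that can be partitioned into an $n\times n$ array of bases without a Latin selection.
\end{Theorem}

Once negative instances are known to exist, one would like to recognize them. We write GLS for the problem of deciding whether a given array of spanning trees has a Latin selection. By combining many wheels with a common hub, we obtain our last result.

\begin{Theorem}\label{hard}
GLS is NP-complete.
\end{Theorem}

In particular, the arrays that have a Latin selection admit no good characterization unless $\mathrm{NP}=\mathrm{coNP}$.

Section \ref{prelim} contains the definitions, the counting lemma on which all four theorems rely, and the construction of the main array. Theorems \ref{main} to \ref{girth} are proved in Section \ref{counter} and Theorem \ref{hard} is proved in Section \ref{complexity}. Section \ref{conclusion} lists what remains open.

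\section{Definitions and preliminaries}\label{prelim}

We fix our notation in Section \ref{notation} and define three decision problems in Section \ref{problems}. Section \ref{counting} is devoted to the counting lemma and Section \ref{wheels} to the wheel arrays.

\subsection{Notation}\label{notation}

We write $[n]$ for $\{1,\ldots,n\}$. The ground set and the rank function of a matroid $M$ are denoted by $E(M)$ and $r_M$. For background on matroids, we refer to \cite{oxley}. Spanning trees, cycles and matchings are identified with their edge sets. An array of spanning trees of a connected graph on $n+1$ vertices is understood to be an $n\times n$ array of bases of its cycle matroid.

Given sets $D_1,\ldots,D_n$, a {\it transversal} is a set of $n$ distinct elements $d_1,\ldots,d_n$ with $d_k\in D_k$ for all $k$. If a transversal exists, then the transversals are the bases of a matroid, and matroids arising in this way are called {\it transversal matroids}.

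When we count the entries of a matrix that lie in some set, we count cells, so repeated elements are counted with multiplicity.

\subsection{Algorithmic problems}\label{problems}

The problem in Theorem \ref{hard} is the following.
\medskip

\noindent\textbf{Graphic Latin Selection (GLS):}
\smallskip

\noindent\textbf{Input:} A connected graph $G$ on $n+1$ vertices, an $n\times n$ array of spanning trees of $G$.
\smallskip

\noindent\textbf{Question:} Does the array have a Latin selection?
\medskip

Our reduction passes through the next problem and starts from the one after it.
\medskip

\noindent\textbf{Two Rainbow Matchings (TRM):}
\smallskip

\noindent\textbf{Input:} A bipartite graph $H$ with classes $U$ and $W$ of size $d$, perfect matchings $Z_1,\ldots,Z_{2d}$ of $H$ which need not be distinct.
\smallskip

\noindent\textbf{Question:} Are there edges $e_j\in Z_j$ for $j\in[2d]$ and a partition of $[2d]$ into sets $J$ and $J'$ of size $d$ such that both $\{e_j:j\in J\}$ and $\{e_j:j\in J'\}$ are perfect matchings of $H$?
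\medskip

\noindent\textbf{Exact Cover by 3-Sets (X3C):}
\smallskip

\noindent\textbf{Input:} A finite set $X$, a nonempty family $\mathcal{C}$ of 3-element subsets of $X$.
\smallskip

\noindent\textbf{Question:} Is some subfamily of $\mathcal{C}$ a partition of $X$?
\medskip

\begin{Proposition}[see \cite{gj}]\label{x3c}
X3C is NP-complete.
\end{Proposition}

\subsection{A counting lemma}\label{counting}

The following observation is what removes the slack from Kahn's problem.

\begin{Lemma}\label{tight}
Let $(B_{ij})$ be an $n\times n$ array of bases of a matroid $M$ of rank $n$, let $F\subseteq E(M)$ and let $a$ be an integer. Suppose that
$$r_M\Big(\bigcup_{j\in[n]}(B_{ij}\cap F)\Big)\leq a\ \text{ for all } i\in[n]$$
and
$$r_M\Big(\bigcup_{i\in[n]}(B_{ij}-F)\Big)\leq n-a\ \text{ for all } j\in[n].$$
Then in every Latin selection, each row and each column has exactly $a$ entries in $F$ and exactly $n-a$ entries outside $F$.
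\end{Lemma}
\begin{proof}
Rows and columns are independent. Thus each row has at most $a$ entries in $F$, and each column has at most $n-a$ entries outside $F$. These $2n$ bounds sum to $n^2$, which is the total number of entries. So all of them are attained. As every row and every column has $n$ entries, the statement follows.
\end{proof}

\subsection{Wheel arrays}\label{wheels}

Let $n\geq 4$. The {\it wheel} $W_n$ has vertices $0,1,\ldots,n$, where $0$ is the {\it hub}. For $k\in[n]$, it has a {\it spoke} $s_k$ joining $0$ and $k$. Its {\it rim} is the cycle $\{r_1,\ldots,r_n\}$, where $r_k$ joins $k$ and $k+1$ for $k<n$, and $r_n$ joins $n$ and $1$.

Let $P=\{r_k:2\leq k\leq n-3\}$. This is a path on the vertices $2,\ldots,n-2$, and it has no edges if $n=4$. We put
$$A=P\cup\{s_1,s_{n-1}\},\qquad A'=P\cup\{s_2,s_n\},\qquad A''=\{s_2,\ldots,s_{n-2}\}\cup\{s_n\},$$
$$Z=\{r_1,r_{n-1}\},\qquad Z'=\{r_{n-2},r_n\}.$$
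Each of $A$, $A'$ and $A''$ has $n-2$ edges and is disjoint from $Z\cup Z'$. The {\it wheel array} of order $n$ is
$$(B_{ij})=\begin{pmatrix}
A''\cup Z' & A'\cup Z & \cdots & A'\cup Z\\
A\cup Z' & A\cup Z & \cdots & A\cup Z\\
\vdots & \vdots & & \vdots\\
A\cup Z' & A\cup Z & \cdots & A\cup Z
\end{pmatrix}.$$
For $n=4$, we have $A'=A''$ and obtain the array in Figure \ref{fig}.

\begin{Proposition}\label{basic}
The wheel array of order $n$ has the following properties.
\begin{enumerate}[(a)]
\item Every $B_{ij}$ is a spanning tree of $W_n$.
\item The hypothesis of Lemma \ref{tight} holds in the cycle matroid of $W_n$ with $F=E(W_n)-(Z\cup Z')$ and $a=n-2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The set $P\cup Z$ consists of two paths, with vertex sets $\{1,\ldots,n-2\}$ and $\{n-1,n\}$. Each of $A$ and $A'$ contains exactly one spoke to each of them. Likewise, $P\cup Z'$ consists of two paths with vertex sets $\{2,\ldots,n-1\}$ and $\{n,1\}$, and $A$ contains exactly one spoke to each of them. Finally, $A''\cup Z'$ arises from the star $A''$ by attaching the leaves $n-1$ and $1$. This proves $(a)$.

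For $(b)$, the edges of $F$ that occur in row 1 form the set $A'\cup A''$. None of them is incident to $1$ or to $n-1$. They therefore lie on $n-1$ vertices and have rank at most $n-2$. In every other row, the edges of $F$ that occur form the set $A$, which has size $n-2$. In each column, only two edges outside $F$ occur.
\end{proof}

\section{Counterexamples}\label{counter}

We prove Theorem \ref{main} in Section \ref{proofmain} and derive Theorem \ref{transversal} from it in Section \ref{prooftrans}. In Section \ref{proofgirth}, we replace the edges of $W_4$ by subspaces to obtain Theorem \ref{girth}.

\subsection{The proof of Theorem \ref{main}}\label{proofmain}

Suppose that the wheel array of order $n$ has a Latin selection $(x_{ij})$. From now on, rows and columns are those of this selection, so each of them is a spanning tree of $W_n$. By Proposition \ref{basic} and Lemma \ref{tight}, every row and every column has exactly two entries in $Z\cup Z'$ and exactly $n-2$ entries in $F=E(W_n)-(Z\cup Z')$. Since the entries in a row or a column are distinct, we obtain that
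\begin{itemize}
\item the entries in $F$ of any row $i\geq 2$ are exactly the edges of $A$,
\item column 1 contains $Z'$, and every column $j\geq 2$ contains $Z$.
\end{itemize}
We show that neither part of $B_{11}=A''\cup Z'$ can contain $x_{11}$.

\begin{Claim}\label{notrim}
$x_{11}\notin Z'$.
\end{Claim}
\begin{proof}
We count the entries in $\{r_{n-1},r_n\}$. Every column has exactly one, so there are $n$ in total.

Consider a row $i\geq 2$. It is a spanning tree consisting of $A$ and two edges of $Z\cup Z'=\{r_1,r_{n-2},r_{n-1},r_n\}$. No edge of $A$ is incident to the vertex $n$, so the row contains $r_{n-1}$ or $r_n$. No edge of $A$ leaves the vertex set $\{2,\ldots,n-2\}$, so the row contains $r_1$ or $r_{n-2}$. Hence it has exactly one entry in $\{r_{n-1},r_n\}$. By the total count, row 1 also has exactly one entry in $\{r_{n-1},r_n\}$.

Now suppose that $x_{11}\in Z'$. All other entries of row 1 come from $A'\cup Z$, so this row consists of $A'$, the edge $x_{11}$ and one edge of $Z$. By the previous paragraph, it is either $A'\cup\{r_{n-2},r_{n-1}\}$ or $A'\cup\{r_n,r_1\}$. The first set has no edge at the vertex $1$ and the second one has no edge at the vertex $n-1$. This contradicts row 1 being a spanning tree.
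\end{proof}

By Claim \ref{notrim}, we have $x_{11}\in A''\subseteq F$. So apart from $x_{11}$, column 1 has $n-3$ entries in $F$. They form the set $A-y$ for some $y\in A$. In the same way, the entries of row 1 in $F$ apart from $x_{11}$ form the set $A'-y'$ for some $y'\in A'$.

To compare $y$ and $y'$, we partition $A\cup A'$ into $n-2$ {\it classes}, namely $\{s_1,s_2\}$, $\{s_{n-1},s_n\}$ and the singletons $\{r_k\}$ with $r_k\in P$. Each of $A$ and $A'$ has exactly one edge in every class.

\begin{Claim}\label{sameclass}
The edges $y$ and $y'$ belong to the same class.
\end{Claim}
\begin{proof}
Consider a column $j\geq 2$. It contains $r_1$ and $r_{n-1}$, and both $\{s_1,s_2,r_1\}$ and $\{s_{n-1},s_n,r_{n-1}\}$ are triangles. So the column has at most one entry in each class. As it has $n-2$ entries in $A\cup A'$, it has exactly one entry in each class. The same holds for every row $i\geq 2$, since its entries in $F$ form $A$.

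Let $K$ be the class of $y$. We count the cells other than $(1,1)$ whose entry is in $K$. Column 1 contributes none and every other column contributes one, so there are $n-1$ of them. The rows $2,\ldots,n$ already account for $n-1$ such cells. Hence $A'-y'$ is disjoint from $K$, which means that $y'\in K$.
\end{proof}

Let $x_{11}=s_k$, where $k=n$ or $2\leq k\leq n-2$.

If $k=n$, then $y'=s_n$, because $s_n$ occurs only once in row 1. Claim \ref{sameclass} gives $y=s_{n-1}$. Then column 1 contains the triangle $\{s_n,r_n,s_1\}$, a contradiction.

So $2\leq k\leq n-2$. We have $y'\in\{s_2\}\cup\{r_2,\ldots,r_{k-1}\}$. For $k=2$, this holds because $s_2$ occurs only once in row 1. For $k\geq 3$, it holds because row 1 would otherwise contain the cycle $\{s_2,r_2,\ldots,r_{k-1},s_k\}$. Claim \ref{sameclass} now gives $y\in\{s_1\}\cup\{r_2,\ldots,r_{k-1}\}$. Column 1 contains $s_k$, $A-y$ and $Z'$, and hence it contains the cycle $\{s_k,r_k,\ldots,r_{n-2},s_{n-1}\}$. This final contradiction proves Theorem \ref{main}.\qed

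\subsection{Application to transversal matroids}\label{prooftrans}

For $k\in[n]$, let $D_k$ be the set of edges of $W_n$ incident to the vertex $k$. The transversal matroid $M$ defined by $D_1,\ldots,D_n$ is known as the {\it whirl} of rank $n$. We recall the description of its bases.

\begin{Proposition}\label{whirl}
The bases of $M$ are the spanning trees of $W_n$ and the rim.
\end{Proposition}
\begin{proof}
A set of edges is a transversal if and only if it can be oriented so that the hub has indegree 0 and every other vertex has indegree 1. Spanning trees and the rim can be oriented in this way. Conversely, if such an orientation has no directed cycle, then every vertex is reachable from the hub, so the $n$ edges form a spanning tree. If it has a directed cycle, then this cycle avoids the hub and is thus the rim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transversal}]
By Propositions \ref{basic} and \ref{whirl}, the wheel array is an array of bases of $M$. Every independent set of $M$ other than the rim is a forest. So an edge set not containing the rim has the same rank in $M$ as in the cycle matroid of $W_n$. Neither $F=E(W_n)-(Z\cup Z')$ nor its complement $Z\cup Z'$ restricted to a single column contains the rim. Hence Proposition \ref{basic} $(b)$ also holds in $M$.

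Suppose that there is a Latin selection with respect to $M$. By Lemma \ref{tight}, each of its rows and columns has exactly two entries in $Z\cup Z'$. The rim has four edges in this set, so all rows and columns are spanning trees. This was shown to be impossible in Section \ref{proofmain}.
\end{proof}

\subsection{The proof of Theorem \ref{girth}}\label{proofgirth}

Let $n=4m$ with $m\geq 2$. We identify $\mathbb{R}^n$ with $\mathbb{R}^4\otimes\mathbb{R}^m$. Fix a representation $e\mapsto\bar e\in\mathbb{R}^4$ of the cycle matroid of $W_4$, and let $\gamma(t)=(1,t,\ldots,t^{m-1})$ for $t\in\mathbb{R}$. Any $m$ vectors $\gamma(t)$ with distinct parameters $t$ are linearly independent.

For $i,j\in[n]$, let $T_{ij}$ be the spanning tree of $W_4$ that consists of
\begin{itemize}
\item the spokes $s_2,s_4$ if $i=1$, and the spokes $s_1,s_3$ if $i\geq 2$,
\item the rim edges $r_2,r_4$ if $j=1$, and the rim edges $r_1,r_3$ if $j\geq 2$.
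\end{itemize}
These are the four trees of Figure \ref{fig}. For every $e\in T_{ij}$, we put $m$ vectors of the form $\bar e\otimes\gamma(t)$ into $B_{ij}$ and say that they have {\it type} $e$. The $n^3$ parameters $t$ used in the whole array are chosen to be distinct.

The $m$ vectors of type $e$ in $B_{ij}$ form a basis of $\bar e\otimes\mathbb{R}^m$, so $B_{ij}$ is a basis of $\mathbb{R}^n$. Any $m$ of the $n^3$ vectors are linearly independent, because their first factors are nonzero and their second factors are linearly independent. We will repeatedly use the following fact:
\begin{equation}\label{rankbound}
\text{if $Q\subseteq E(W_4)$ has rank $\rho$, the vectors with type in $Q$ have rank at most $\rho m$.}
\end{equation}

Suppose that $(x_{ij})$ is a Latin selection. By \eqref{rankbound}, Lemma \ref{tight} applies to the set $F$ of vectors whose type is a spoke, with $a=2m$. So in every row and every column, $2m$ entries have a spoke as their type and $2m$ entries have a rim edge as their type. By \eqref{rankbound}, no type occurs more than $m$ times in a row or a column. It follows that each of the two spokes available to a row occurs exactly $m$ times in this row, and each of the two rim edges available to a column occurs exactly $m$ times in this column.

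\begin{Claim}
The type of $x_{11}$ is neither $r_2$ nor $r_4$.
\end{Claim}
\begin{proof}
The sets $\{s_1,s_3,r_1,r_2\}$ and $\{s_1,s_3,r_3,r_4\}$ have rank 3. By \eqref{rankbound}, every row $i\geq 2$ has at most $m$ entries with type in $\{r_1,r_2\}$ and at most $m$ entries with type in $\{r_3,r_4\}$. It therefore has exactly $m$ of each kind. Every column also has exactly $m$ of each kind, and so the same is true for row 1.

No entry of row 1 other than $x_{11}$ can have type $r_2$ or $r_4$. If $x_{11}$ has type $r_2$, then row 1 has $m$ entries of type $r_3$, and so $3m+1$ entries with type in $\{s_2,s_4,r_2,r_3\}$. If $x_{11}$ has type $r_4$, then row 1 has $m$ entries of type $r_1$, and so $3m+1$ entries with type in $\{s_2,s_4,r_4,r_1\}$. Both sets have rank 3, contradicting \eqref{rankbound}.
\end{proof}

\begin{Claim}
The type of $x_{11}$ is neither $s_2$ nor $s_4$.
\end{Claim}
\begin{proof}
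The triangles $\{s_1,s_2,r_1\}$ and $\{s_3,s_4,r_3\}$ have rank 2. By \eqref{rankbound}, every column $j\geq 2$ has at most $m$ entries with type in $\{s_1,s_2\}$ and at most $m$ entries with type in $\{s_3,s_4\}$. It therefore has exactly $m$ of each kind. Every row also has exactly $m$ of each kind, and so the same is true for column 1.

No entry of column 1 other than $x_{11}$ can have type $s_2$ or $s_4$. If $x_{11}$ has type $s_2$, then column 1 has $m$ entries of type $s_3$, and so $2m+1$ entries with type in $\{s_2,s_3,r_2\}$. If $x_{11}$ has type $s_4$, then column 1 has $m$ entries of type $s_1$, and so $2m+1$ entries with type in $\{s_4,s_1,r_4\}$. Both sets are triangles, contradicting \eqref{rankbound}.
\end{proof}

As $T_{11}=\{s_2,s_4,r_2,r_4\}$, the two claims leave no type for $x_{11}$. This proves Theorem \ref{girth}.\qed

\section{Complexity}\label{complexity}

The proof of Theorem \ref{hard} has two steps. In Section \ref{trmhard}, we establish the hardness of TRM. In Section \ref{reduction}, we express TRM as a special case of GLS.

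\subsection{A problem on rainbow matchings}\label{trmhard}

The reduction below rests on the classical summation argument which shows that cyclic Latin squares of even order have no transversal.

\begin{Lemma}\label{trm}
TRM is NP-hard.
\end{Lemma}
\begin{proof}
Let $(X,\mathcal{C})$ be an instance of X3C, where $X=[k]$. For every $C\in\mathcal{C}$ and $i\in\mathbb{Z}_{3k}$, we create two vertices $u(C,i)\in U$ and $w(C,i)\in W$. Thus $d=3k|\mathcal{C}|\geq k$. For $j\in[2d]$ and $C\in\mathcal{C}$, let
$$\alpha(j,C)=\begin{cases}k&\text{if } j\in C,\\ 1&\text{if } j\in X-C,\\ 0&\text{if } j>k.\end{cases}$$
Let $Z_j$ be the perfect matching that joins $u(C,i)$ to $w(C,i+\alpha(j,C))$ for all $C$ and $i$, and let $H$ be the union of these matchings. This instance of TRM can be computed in polynomial time.

First suppose that a subfamily $\mathcal{C}'\subseteq\mathcal{C}$ partitions $X$. For every $C=\{j_0,j_1,j_2\}\in\mathcal{C}'$ and $\ell\in\{0,1,2\}$, let $e_{j_\ell}\in Z_{j_\ell}$ be the edge joining $u(C,\ell k)$ and $w(C,(\ell+1)k)$. The edges $e_1,\ldots,e_k$ form a matching, and this matching covers $u(C,i)$ if and only if it covers $w(C,i)$. It can thus be completed to a perfect matching by $d-k$ edges of the form $u(C,i)w(C,i)$, which we call $e_{k+1},\ldots,e_d$. Let $e_{d+1},\ldots,e_{2d}$ be all the $d$ edges of this form. We have $e_j\in Z_j$ for every $j$, so $J=[d]$ and $J'=[2d]-[d]$ give a solution of TRM.

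Now suppose that $e_1,\ldots,e_{2d}$ belong to a solution of TRM. For $C\in\mathcal{C}$, let $Y_C$ be the set of all $j\in[2d]$ such that $e_j$ joins $u(C,i)$ to $w(C,i')$ for some $i$ and $i'$. For such an edge, we have $i'-i\equiv\alpha(j,C)\pmod{3k}$. Every vertex of $H$ is incident to $e_j$ for exactly two indices $j$. So when we sum over $Y_C$, every residue occurs twice as $i$ and twice as $i'$. This yields
$$k\,|Y_C\cap C|+|Y_C\cap(X-C)|=\sum_{j\in Y_C}\alpha(j,C)\equiv 0\pmod{3k}.$$
The second summand on the left is smaller than $k$ and divisible by $k$, so it is 0. It follows that $|Y_C\cap C|$ is divisible by 3. Hence $Y_C\cap X$ is either empty or equal to $C$. Every $j\in X$ lies in exactly one set $Y_C$, so the triples $C$ with $Y_C\cap X=C$ partition $X$.

The lemma now follows from Proposition \ref{x3c}.
\end{proof}

\subsection{The reduction to GLS}\label{reduction}

Let $(H,Z_1,\ldots,Z_{2d})$ be an instance of TRM with vertex classes $U$ and $W$, and let $n=2d$. We obtain a graph $G$ on $n+1$ vertices by adding a hub to $H$ and joining it to every vertex $v$ of $H$ by a spoke $s_v$. Let $S_U=\{s_u:u\in U\}$ and $S_W=\{s_w:w\in W\}$. For $i,j\in[n]$, we put
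$$B_{ij}=\begin{cases}S_W\cup Z_j&\text{if } i=1,\\ S_U\cup Z_j&\text{if } i\geq 2.\end{cases}$$
Each of these sets is a spanning tree of $G$. To see the connection with Section \ref{counter}, note that the union of two disjoint perfect matchings of $H$, together with the spokes, is a collection of wheels glued at the hub.

\begin{Lemma}\label{equiv}
The array $(B_{ij})$ has a Latin selection if and only if $(H,Z_1,\ldots,Z_{2d})$ is a positive instance of TRM.
\end{Lemma}
\begin{proof}
First let $(x_{ij})$ be a Latin selection. Lemma \ref{tight} applies with $F=S_U\cup S_W$ and $a=d$. So every row and every column consists of $d$ spokes and $d$ edges of $H$. In particular, row 1 contains $S_W$, every other row contains $S_U$, and column $j$ contains $Z_j$.

Let $J$ be the set of all $j$ with $x_{1j}\in Z_j$ and let $J'=[n]-J$. Both sets have size $d$. For $j\in J$, let $e_j=x_{1j}$. For $j\in J'$, we have $x_{1j}=s_w$ for some $w\in W$, and we let $e_j$ be the edge of $Z_j$ at $w$.

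\begin{Claim}
$\{e_j:j\in J\}$ is a perfect matching of $H$.
\end{Claim}
\begin{proof}
Row 1 is a spanning tree containing no spoke of $S_U$. So its $d$ edges in $H$ cover $U$, and hence cover every vertex of $U$ exactly once. For the same reason, the edges of $H$ in any row $i\geq 2$ cover every vertex of $W$ exactly once.

Fix $w\in W$. Every column has exactly one entry that is an edge of $H$ at $w$. Of these $n$ entries, $n-1$ lie in the rows $2,\ldots,n$. So exactly one lies in row 1.
\end{proof}

\begin{Claim}
$\{e_j:j\in J'\}$ is a perfect matching of $H$.
\end{Claim}
\begin{proof}
As row 1 contains $S_W$, the edges $e_j$ with $j\in J'$ cover every vertex of $W$ exactly once.

Fix $u\in U$ and $j\in[n]$, and let $uw$ be the edge of $Z_j$ at $u$. Column $j$ is a spanning tree consisting of $Z_j$ and spokes, so it contains exactly one of $s_u$ and $s_w$. The spoke $s_w$ can only occur in row 1. Therefore column $j$ avoids $s_u$ if and only if $x_{1j}=s_w$, that is, if and only if $j\in J'$ and $e_j$ is incident to $u$. On the other hand, $s_u$ occurs once in each of the rows $2,\ldots,n$ and nowhere else. So exactly one column avoids it.
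\end{proof}

By the two claims, we have found a solution of TRM.
\medskip

Conversely, let $e_1,\ldots,e_n$, $J$ and $J'$ form a solution of TRM. Let $L_{1j}$ be the end of $e_j$ in $W$ if $j\in J$, and the end of $e_j$ in $U$ if $j\in J'$. Then $(L_{11},\ldots,L_{1n})$ is an ordering of $U\cup W$. Its cyclic shifts form a Latin square $(L_{ij})$ with symbol set $U\cup W$. We define $x_{ij}\in B_{ij}$ as follows:
\begin{itemize}
\item if $L_{ij}=w\in W$, then $x_{ij}$ is the edge of $Z_j$ at $w$,
\item if $L_{ij}=u\in U$ and $i\geq 2$, then $x_{ij}=s_u$,
\item if $L_{1j}=u\in U$, then $x_{1j}=s_w$, where $e_j=uw$.
\end{itemize}
Column $j$ consists of $Z_j$ and one spoke to each edge of $Z_j$. Every row $i\geq 2$ consists of $S_U$ and one edge from each vertex of $W$ to $U$. Row 1 consists of the perfect matching $\{e_j:j\in J\}$ and of $S_W$, since the edges $e_j$ with $j\in J'$ cover $W$. All of these are spanning trees of $G$, so $(x_{ij})$ is a Latin selection.
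\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
A Latin selection can be verified in polynomial time, so GLS is in NP. The graph $G$ and the array $(B_{ij})$ can be computed in polynomial time from an instance of TRM. Hence GLS is NP-hard by Lemmas \ref{trm} and \ref{equiv}.
\end{proof}

\section{Conclusion}\label{conclusion}

We have shown that Kahn's conjecture fails in every rank $n\geq 4$. It is trivial for $n=1$. For $n=2$, it follows from Galvin's theorem applied to the parallel classes of the matroid. This leaves a single rank, which we have not been able to decide.

\begin{Question}
Does every $3\times 3$ array of bases of a matroid of rank 3 have a Latin selection?
\end{Question}

Our results do not affect Rota's basis conjecture, as the bases in our counterexamples vary both along the rows and along the columns.

Finally, the wheel arrays fail by a single cell. To see this, add $\{r_1,r_{n-2}\}$ and $\{r_{n-1},r_n\}$ to the classes from Section \ref{proofmain}. Then every basis $B_{ij}$ other than $B_{11}$ has exactly one edge in each of the $n$ classes. Take a Latin square whose symbols are these classes, and choose in every cell except the corner the edge from the prescribed class. The rows and columns $2,\ldots,n$ become spanning trees, while row 1 and column 1 become subsets of the trees $A'\cup Z$ and $A\cup Z'$, respectively. We do not know whether one empty cell is always enough, or even a bounded number of them.

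\begin{Question}
Is there a constant $c$ such that from every $n\times n$ array of bases of a matroid of rank $n$, one can choose representatives for all but $c$ cells so that in every row and every column, the chosen elements are distinct and independent?
\end{Question}

\begin{thebibliography}{99}
\bibitem{bk} A. Bernshteyn, A. Kostochka, On differences between DP-coloring and list coloring, Siberian Advances in Mathematics, 29, 183--189, 2019.
\bibitem{bkps} M. Buci\'c, M. Kwan, A. Pokrovskiy, B. Sudakov, Halfway to Rota's basis conjecture, International Mathematics Research Notices, 2020(21), 8007--8026, 2020.
\bibitem{bkps2} M. Buci\'c, M. Kwan, A. Pokrovskiy, B. Sudakov, On Kahn's basis conjecture, arXiv:1810.07464, 2018.
\bibitem{chow} T. Y. Chow, Reduction of Rota's basis conjecture to a problem on three bases, SIAM Journal on Discrete Mathematics, 23(1), 369--371, 2009.
\bibitem{drisko} A. A. Drisko, On the number of even and odd Latin squares of order $p+1$, Advances in Mathematics, 128, 20--35, 1997.
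\bibitem{galvin} F. Galvin, The list chromatic index of a bipartite multigraph, Journal of Combinatorial Theory, Series B, 63, 153--158, 1995.
\bibitem{garami} B. Garami, A note on the list chromatic number of two matroids, arXiv:2610.07318, 2026.
\bibitem{gj} M. R. Garey, D. S. Johnson, Computers and Intractability: A Guide to the Theory of NP-Completeness, W. H. Freeman, 1979.
\bibitem{gh} J. Geelen, P. J. Humphries, Rota's basis conjecture for paving matroids, SIAM Journal on Discrete Mathematics, 20(4), 1042--1045, 2006.
\bibitem{glynn} D. G. Glynn, The conjectures of Alon--Tarsi and Rota in dimension prime minus one, SIAM Journal on Discrete Mathematics, 24(2), 394--399, 2010.
\bibitem{hkl} N. J. A. Harvey, T. Kir\'aly, L. C. Lau, On disjoint common bases in two matroids, SIAM Journal on Discrete Mathematics, 25(4), 1792--1803, 2011.
\bibitem{hkk} F. H\"orsch, T. Kaiser, M. Kriesell, Rainbow bases in matroids, arXiv:2206.10322, 2022.
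\bibitem{hr} R. Huang, G.-C. Rota, On the relations of various conjectures on Latin squares and straightening coefficients, Discrete Mathematics, 128, 225--236, 1994.
\bibitem{kuhn} M. K\"uhn, Rota's basis conjecture for random trees, arXiv:2612.13854, 2026.
\bibitem{ms} R. Montgomery, L. Sauermann, Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture, arXiv:2508.05601, 2025.
\bibitem{oxley} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.
\bibitem{pok} A. Pokrovskiy, Rota's basis conjecture holds asymptotically, arXiv:2008.06045, 2020.
\bibitem{schrijver} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.
\bibitem{wild} M. Wild, On Rota's problem about $n$ bases in a rank $n$ matroid, Advances in Mathematics, 108, 336--345, 1994.
\end{thebibliography}

\end{document}
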